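# Optimal noise resilience of deterministic analog combinatorial optimization solvers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Analog solvers for the Ising and $k$-SAT problems stop working when the noise exceeds a threshold. Simulations of two such solvers gave thresholds that fall with the problem size roughly as $N^{-1}$ and $N^{-0.6}$, and algebraic decay was conjectured to be general. We disprove this conjecture and determine the best possible scaling. For solvers with unit relaxation rate and unit drive that display their answer in the signs of $N$ variables, the optimal threshold at run time $T$ obeys
$$1/D_{\rm th}=2\ln\Lambda-\ln\ln\Lambda-\ln4\pi+o(1),\qquad \Lambda=N/\ln T .$$
In polynomial time this gives $D_{\rm th}\sim1/(2\ln N)$. On typical dense Ising problems no solver of this kind tolerates more noise. Conversely, any finite-precision solver can be converted into an autonomous continuous system that tolerates this much, with constant overhead for polynomial run times. A second construction, without clock or discretization, preserves the chaotic flow of a solver and turns an algebraic tolerance into a logarithmic one. We also prove that unprotected chaotic amplitude control, within its operating range, fails at noise of order $1/(N\ln N)$.

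## I. Introduction

Many tasks in scheduling, network design and statistical physics amount to finding a good configuration of $N$ binary variables. Analog solvers replace these variables by continuous amplitudes and let a differential equation carry out the search. Two prominent examples are chaotic amplitude control (CAC) for the Ising problem [1,2] and the $k$-SAT solver of Ercsey-Ravasz and Toroczkai [3]. Both are deterministic and chaotic. Their usefulness for large problems therefore depends on how much noise they can withstand.

Gneiting *et al.* [4] studied this question numerically. They found thresholds in the noise intensity $D$, fitted by $0.42N^{-1.04}$ for CAC and by $7.1N^{-0.59}$ for the $k$-SAT solver. They conjectured that algebraic laws hold for deterministic analog solvers in general, and they inferred limits on the accessible problem sizes. Other numerical studies treat noise in SAT solvers [5,6], and quantized or noisy feedback in Ising machines [7,8]. Static errors in the couplings are analyzed in [9]. We know of no earlier proof of a scaling law for the dynamical noise threshold.

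Here we prove such a law, with upper and lower bounds that agree up to a vanishing error in $1/D$. The upper bound holds for all solvers with bounded drive, whatever their search strategy and number of auxiliary variables. The lower bound comes from an explicit system of differential equations that reproduces any given finite-precision solver, including the two simulated in [4]. The resulting threshold falls only logarithmically with $N$.

Our constructions build on known ideas. Reliable computation through redundancy goes back to von Neumann [10], and Zlokapa *et al.* [11] established it for layered neural networks with Gaussian noise. Clocked emulation of discrete maps by differential equations appears in [12,13], and with robustness to bounded perturbations in [14]. The representation of a real number on several scales underlies chaotic codes [15] and grid codes [16]. What we add is the sharp threshold, an encoding that reproduces a noisy continuous flow exactly at reduced noise, and a rigorous bound for CAC.

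Section II derives the general law. Sections III and IV apply it to the Ising and $k$-SAT problems. Section V gives the encoding of continuous flows. Section VI discusses the consequences and limitations, and Section VII concludes.

## II. Analog solvers with bounded drive

### A. Dynamical system and noise model

A noise threshold is meaningful only if amplitudes and speeds are limited, since the noise could otherwise be scaled away. We consider systems of the Hopfield form [17],
$$dy_j=[-y_j+G_j(y)]\,dt+\sqrt{2D}\,dB_j,\qquad |G_j|\le1,\quad |y_j(0)|\le1. \tag{1}$$
The $B_j$ are independent Brownian motions, so every variable receives white noise of intensity $D$, as in [4]. The drives $G_j$ are Lipschitz functions that may depend on the instance in any way. The number of variables is arbitrary.

This form is general. Suppose that a solver has velocities $|F_j|\le v$ in an amplitude range $|x_j|\le A$. Set $y=x/(2A)$ and measure time in units of $A/v$. Until it leaves this range, the solver obeys (1) with $G=y+F/(2v)$ and intensity $D/(4Av)$.

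The first $N$ variables are the soft spins. Their initial values are independent of each other and of the noise, and are symmetrically distributed. This covers both choices made in [4], uniform and zero. A run *succeeds* if $(\operatorname{sgn}y_1,\dots,\operatorname{sgn}y_N)$ is a solution at some time $t\in[1,T]$. We exclude the first time unit because a Brownian path started at the origin visits every orthant immediately.

Let $Q(x)$ be the probability that a standard normal variable exceeds $x$, and put
$$q(D)=Q(D^{-1/2}).$$
We split each variable as $y_j=z_j+\eta_j$, where
$$\eta_j(t)=\sqrt{2D}\int_0^te^{-(t-s)}dB_j(s),\qquad \dot z_j=-z_j+G_j(y). \tag{2}$$
The *smooth parts* $z_j$ stay in $[-1,1]$. The *noise parts* $\eta_j$ are independent Ornstein–Uhlenbeck processes with variance at most $D$.

### B. Upper bound on the success probability

**Theorem 1.** Suppose there are $m$ disjoint sets of at most $k$ spins each, and signs $s_i$, such that every solution $\sigma$ has $\sigma_i=s_i$ for at least one $i$ in each set. Let $D>0$, $d=\min\{D,1\}$ and $0<\gamma<1$. Then every solver (1) satisfies
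$$\Pr(\text{success})\le\frac{4000\,T}{\gamma^3d}\exp\left\{-m\,[(1-\gamma)q(D)]^k\right\}. \tag{3}$$

*Proof.* Since $|G_i|\le1$, Eq. (2) gives
$$s_iy_i(t)\le Y_i(t):=1-e^{-t}+e^{-t}s_iy_i(0)+s_i\eta_i(t).$$
The processes $Y_i$ are independent and do not involve the drives. We show that each stays negative throughout a short time window with probability at least $(1-\gamma)q(D)$. Put $\lambda=\gamma\sqrt{Dd}/12$ and $\tau=\gamma^3d/4000$, and fix $t\ge1$.

For $\mu\ge0$ one has $Q(\mu+x)+Q(\mu-x)\ge2Q(\mu)$. Averaging over the symmetric initial value therefore gives
$$\Pr[Y_i(t)<-\lambda]\ge Q\left(\frac{1-e^{-t}+\lambda}{\sqrt{D(1-e^{-2t})}}\right)\ge Q\left(\frac{1+2\lambda}{\sqrt D}\right).$$
The last argument exceeds $D^{-1/2}$ by $\gamma\sqrt d/6\le1$. We now use the standard bound $-Q'(x)/Q(x)\le x+1$ for $x\ge0$, together with $\sqrt d\,(D^{-1/2}+2)\le3$. The probability is then at least $e^{-\gamma/2}q(D)$.

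For $0\le s\le\tau$ we have
$$e^sY_i(t+s)=Y_i(t)+e^s-1+M(s).$$
Here $M$ is a martingale, independent of the past, with variance $D(e^{2s}-1)\le3D\tau$. Moreover, $e^\tau-1\le\lambda/2$. By Doob's inequality, $M$ exceeds $\lambda/2$ with probability at most $12D\tau/\lambda^2\le\gamma/2$. Hence $Y_i<0$ on all of $[t,t+\tau]$ with probability at least $(1-\gamma)q(D)$.

If this happens for all spins of one set, no solution is displayed during the window. The sets are independent, so success in the window has probability at most $\{1-[(1-\gamma)q]^k\}^m$. At most $T/\tau$ windows cover $[1,T]$. ∎

### C. A solver that reaches the bound

By a *finite-precision solver* we mean a map $f:\{\pm1\}^n\to\{\pm1\}^n$ with an initial state $b$. It *succeeds in $J\ge1$ steps* if the first $N$ bits of $f^\nu(b)$ equal one fixed solution $\sigma$ for all $\nu\ge J$. Any numerical integration of an analog solver has this form, once it stores its best configuration and halts at a cutoff. Random initial conditions are part of $b$.

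Let $\chi(x)=\max\{-1,\min\{1,16x\}\}$. Following [18], we extend each component of $f$ to real arguments by
$$\tilde f_j(x)=\min\Big\{1,\ \min_{b'\in\{\pm1\}^n}\big[f_j(b')+\|x-b'\|_\infty\big]\Big\}.$$
This function is 1-Lipschitz in the maximum norm and agrees with $f_j$ on binary arguments.

The network consists of a ring oscillator $c_1,\dots,c_{16}$, two memory layers $u,v$ with $n$ variables each, and the soft spins. We extend the clock index to all integers by $c_{l+16}=-c_l$. The drives are
$$
\begin{aligned}
G_{c_l}&=\chi(c_{l-1}),\\
G_{v_j}&=(1-P)\,\chi(v_j)+P\,\tilde f_j(\chi(u)),\\
G_{u_j}&=(1-P')\,\chi(u_j)+P'\,\chi(v_j),\\
G_{y_i}&=\chi(u_i)\qquad(i\le N),
\end{aligned}\tag{4}
$$
where
$$P=\tfrac14[1+\chi(c_1)][1-\chi(c_{16})],\qquad P'=\tfrac14[1-\chi(c_1)][1+\chi(c_{16})].$$
Initially $c_1=\dots=c_{16}=-1$, $u=v=b$ and $y_i=0$.

Finally, we replace each memory variable by $r$ copies and each clock variable by $196r$ copies. Copies share their drive and initial value but have independent noise. All arguments in (4) become averages over the copies. The soft spins are not copied.

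The result is an autonomous system (1) with $N+r(2n+3136)$ variables. Its drives have Lipschitz constant at most 48 in the maximum norm. It makes no use of the noise and also works at $D=0$.

**Theorem 2.** Let $f$ succeed in $J$ steps, and let $N\ge2$, $T\ge\max\{N,54J\}$ and $0<D\le1$. Then the network (4) satisfies
$$\Pr(\text{failure})\le24(n+8)Te^{-r/(4D)}+T^{-2}+\exp\left\{-\frac14\left\lfloor\frac{T}{8\ln T}\right\rfloor[1-q(D)]^N\right\}. \tag{5}$$

*Proof.* We treat the noise, the clock, the memory and the soft spins in turn.

*(i) Noise.* The average of $r$ copies obeys (1) with intensity $D/r$. At intensity $D'$, the process $e^t\eta(t)$ is a Gaussian martingale with variance below $D'e^{2t}$. On a window of length $1/5$, the Gaussian maximal inequality gives
$$\Pr[\sup|\eta|>\rho]\le2\exp[-\rho^2/(2e^{2/5}D')]\le2\exp[-\rho^2/(3D')].$$
At most $6T$ windows cover $[0,T]$. Take $\rho=7/8$ for the $2n$ memory averages and $\rho=1/16$ for the 16 clock averages. In both cases $\rho^2/(3D')\ge r/(4D)$. All these noise parts therefore respect their bounds up to time $T$, except with the probability given by the first term of (5). Steps (ii) and (iii) are deterministic on this event.

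*(ii) Clock.* Write $z_l$ for the smooth part of $c_l$. Call stage $l$ *high* if $z_l\ge1/8$, which implies $\chi(c_l)=1$. We construct times $0=t_0<t_1<\cdots$ such that, at $t_l$, the stages $l-15,\dots,l$ are high and $z_{l-14}\ge1/2$. This holds at $t_0$.

Assume it holds at $t_l$, so that $z_{l+1}=-z_{l-15}\le-1/8$. As long as stage $l-14$ is high, the stages $l-13,\dots,l+1$ all have drive $+1$. Stage $l-14$ itself has drive $-\chi(c_{l+1})$, which equals $+1$ until $z_{l+1}$ passes $-1/8$. From that moment $z_{l+1}$ needs the time $\ln(9/7)$ to reach $1/8$. During this time,
$$z_{l-14}\ge-1+\tfrac32\cdot\tfrac79=\tfrac16>\tfrac18 .$$
Thus the stages $l-14,\dots,l$ remain high until $z_{l+1}=1/8$. This moment defines $t_{l+1}$, and
$$\ln(9/7)\le t_{l+1}-t_l\le\ln(16/7).$$
By then, stage $l-13$ has either stayed at its initial value 1 or has had drive $+1$ for 14 intervals since becoming high. In both cases $z_{l-13}\ge1/2$, which completes the induction.

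On the interval $[t_l,t_{l+1}]$, with $l$ taken modulo 32, we obtain:

- $P'=0$ for $0\le l\le15$, and $P=1$ for $1\le l\le14$;
- $P=0$ for $16\le l\le31$, and $P'=1$ for $17\le l\le30$.

Each of $P$ and $P'$ thus equals 1 for a time of at least $14\ln(9/7)>\ln32$. A full cycle lasts at most $32\ln(16/7)<27$.

*(iii) Memory.* Say that a memory variable *stores* $s=\pm1$ if its smooth part satisfies $sz\ge15/16$. The function $\chi$ then returns exactly $s$ on that variable. A variable with drive $s$ stores $s$ after a time of at most $\ln32$, and continues to do so while the drive remains $s$.

Suppose $u$ stores $b'$ at the start of a cycle. In the first half, $P'=0$, so $u$ keeps its value. While $P=1$, the layer $v$ acquires the value $f(b')$. Afterwards both functions mixed in $G_{v_j}$ equal $f_j(b')$, so $v$ keeps this value whatever $P$ does. In the second half the same argument copies $v$ into $u$. A bit that does not change stays stored throughout. One cycle therefore applies $f$ once, and $G_{y_i}=\sigma_i$ on $[T/2,T]$.

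*(iv) Soft spins.* Consider the times $T_\nu=T/2+4\nu\ln T$ for $0\le\nu\le K=\lfloor T/(8\ln T)\rfloor$. For $\nu\ge1$,
$$\eta_i(T_\nu)=T^{-4}\eta_i(T_{\nu-1})+g_{i\nu},$$
with independent centered Gaussians $g_{i\nu}$ of variance at most $D$. By Chebyshev's inequality, all $|\eta_i(T_{\nu-1})|$ are at most $T^2$, except with probability $NKD/T^4\le T^{-2}$. Together with step (iii), this gives
$$\sigma_iy_i(T_\nu)\ge1-(2+T^2)T^{-4}+\sigma_ig_{i\nu}\ge1-1/N+\sigma_ig_{i\nu}.$$
Since $x|Q'(x)|\le1/4$, the last expression is positive with probability at least
$$1-q-\frac1{2N}\ge(1-q)(1-1/N).$$
It is positive for all $i$ with probability at least $(1-q)^N/4$. The $K$ trials are independent, which gives the last term of (5). ∎

### D. Noise threshold scaling

The two bounds meet. A *backbone* of an instance is a set of spins on which all solutions agree up to a global sign.

**Theorem 3.** Let $N\le T=e^{o(N)}$, fix $\delta>0$, and define
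$$\frac1{D_*}=2\ln\Lambda-\ln\ln\Lambda-\ln4\pi,\qquad\Lambda=\frac N{\ln T}. \tag{6}$$

(a) Let a finite-precision solver on $n$ bits succeed in at most $T/54$ steps. With $r=\lceil4D_*\ln[(n+8)T^2]\rceil$, the network (4) succeeds with probability $1-o(1)$ for all $D$ with $1/D\ge1/D_*+\delta$.

(b) Let the instance have a backbone of $(1-o(1))N$ spins. Then every solver (1) succeeds with probability $o(1)$ for all $D$ with $1/D\le1/D_*-\delta$.

*Proof.* The bounds (3) and (5) are monotonic in $D$, so it suffices to take $1/D=1/D_*\pm\delta$. From $Q(x)\sim e^{-x^2/2}/(x\sqrt{2\pi})$ we get
$$Nq(D)=[e^{\mp\delta/2}+o(1)]\ln T .$$
In case (a), the first term of (5) is at most $24/T$. The exponent in the last term has magnitude $T^{1-e^{-\delta/2}+o(1)}$, which diverges.

In case (b), apply Theorem 1 with $k=1$, once for each global sign of the backbone. Choose $\gamma$ with $(1-\gamma)e^{\delta/2}>1$. The prefactor in (3) is $O(T\ln N)=T^{1+o(1)}$, so the bound tends to zero. ∎

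If $n$ and $T$ are polynomial in $N$, then $r=O(1)$ and
$$D_*\sim\frac1{2\ln N}. \tag{7}$$
The network then uses a constant number of analog variables per bit and a constant time per step. The scale $2\ln N$ is familiar from the maximum of $N$ Gaussian variables. Theorem 3 shows that the search need not cost any noise tolerance beyond that required to display its result.

## III. Analog Ising solver

### A. The Ising problem

As in [4], we minimize $H=-\sum_{i<j}W_{ij}\sigma_i\sigma_j$ with independent, uniformly drawn $W_{ij}=W_{ji}\in\{\pm1\}$ and $W_{ii}=0$. Discrete couplings allow degenerate ground states, so the backbone condition needs a proof. We use a perturbation argument in the spirit of the isolation lemma [19].

**Lemma.** The size $B$ of the largest backbone satisfies $\mathbb E(N-B)\le2\sqrt N$.

*Proof.* Let $E=-\min H$. Call $i$ and $j$ equivalent if $\sigma_i\sigma_j$ is the same in all ground states. Then $B$ is the size of the largest class. Let $R_+$ and $R_-$ count the satisfied and frustrated bonds within classes. Let $U\ge N(N-B)/2$ count the bonds between classes.

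Each of the $R_-+U$ bonds is frustrated in some ground state, so reversing its coupling raises $E$ by 2. Reversing any other coupling lowers $E$ by at most 2. Since reversing a fixed coupling preserves the distribution of $W$, the mean change of $E$ is zero. Summing over all bonds gives
$$\mathbb EU\le\mathbb E(R_+-R_-).$$

Next, flip each class of a ground state independently with probability $1/2$. The average of $-H$ is then $R_+-R_-$, so $R_+-R_-\le E$. Finally, the sub-Gaussian bound for a maximum over $2^N$ configurations gives $\mathbb EE\le[2\binom N2N\ln2]^{1/2}\le N^{3/2}$. ∎

By Markov's inequality, Theorem 3(b) applies to all but a vanishing fraction of the instances. Equation (6) is therefore the optimal threshold for this ensemble.

### B. Chaotic amplitude control algorithm

We now compare this optimum with unprotected CAC. The Euler scheme simulated in [4] reads
$$
\begin{aligned}
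x_i^{\nu+1}&=x_i^\nu+\Delta t\,[(p_\nu-1)x_i^\nu-(x_i^\nu)^3+\epsilon e_i^\nu h_i^\nu]+\sqrt{2D\Delta t}\;g_i^\nu,\\
e_i^{\nu+1}&=e_i^\nu-\Delta t\,\beta_\nu[(x_i^\nu)^2-a_\nu]e_i^\nu+\sqrt{2D\Delta t}\;\tilde g_i^\nu .
\end{aligned}\tag{8}
$$
Here $h^\nu=Wx^\nu$ are the local fields, and $g,\tilde g$ are independent standard normal variables. We allow any initial condition, and any schedules $p_\nu,a_\nu,\beta_\nu$ determined by $W$ and $x^0,\dots,x^\nu$.

CAC is designed to keep the amplitudes of order one, with local fields of order $\sqrt N$. For arbitrary fixed $A,\alpha>0$, we call a step $\nu\ge1$ *controlled* if
$$\|x^\nu\|_2\le A\sqrt N,\qquad\|x^{\nu+1}\|_2\le A\sqrt N,\qquad\frac1N\sum_i|h_i^\nu|\ge\alpha\sqrt N .$$

### C. Noise threshold scaling

**Theorem 4.** Suppose that
$$D\ge\frac{640A^4}{\alpha^4\epsilon^2\Delta t^3}\,\frac1{N\ln N}. \tag{9}$$
Then, with probability $1-o(1)$ over $W$ and the noise, no controlled step $\nu\le\exp(N^{1/3})$ ends in the sign pattern of a ground state.

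*Proof.* With probability $1-o(1)$, there is a backbone of $(1-o(1))N$ spins, and the operator norm of $W$ is at most $3\sqrt N$ [20]. Fix such a $W$.

Condition on $x^0,\dots,x^\nu$ and $e^0,\dots,e^{\nu-1}$. This leaves $\tilde g^{\nu-1}$ and $g^\nu$ unconstrained. By (8), the $x_i^{\nu+1}$ are then independent Gaussians, with some means $\mu_i$ and with variances
$$2D\Delta t\,[1+(\epsilon\Delta t\,h_i^\nu)^2]. \tag{10}$$

Suppose $x^\nu$ meets its two conditions for a controlled step. The sites with $|h_i^\nu|\ge\alpha\sqrt N/2$ contribute at least $\alpha N^{3/2}/2$ to $\sum_i|h_i^\nu|$. Since $\|h^\nu\|_2\le3AN$, the Cauchy–Schwarz inequality shows that there are at least $\alpha^2N/(36A^2)$ such sites.

Let $I$ consist of those that lie in the backbone. For large $N$ we have $|I|\ge\kappa N$, where $\kappa=\alpha^2/(40A^2)$. Put $R^2=8A^2/\kappa$. By (9), the variances (10) on $I$ are at least $R^2/\ln N$.

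First suppose that at least half of $I$ has $|\mu_i|\le R$. Each of these spins takes either sign with probability at least $Q(\sqrt{\ln N})=N^{-1/2-o(1)}$. The probability of matching the backbone is then at most $2\exp(-N^{1/2-o(1)})$.

Otherwise, more than half of $I$ has $|\mu_i|>R$. Each of these spins has $|x_i^{\nu+1}|>R$ with probability at least $1/2$. By Hoeffding's inequality, at least $\kappa N/8$ of them do, except with probability $e^{-\kappa N/16}$. In that event $\|x^{\nu+1}\|_2^2>A^2N$, so the step is not controlled.

A union bound over $\nu$ finishes the proof. ∎

At fixed $\epsilon$ and $\Delta t$, the power of $N$ in (9) is consistent with the fitted exponent $-1.04$ of [4]. The logarithm shows that a pure $1/N$ law cannot persist asymptotically in controlled operation. Equation (10) identifies where the power comes from: noise on an error variable reaches its spin multiplied by a field of order $\sqrt N$. Applying (4) to a finite-precision version of the noise-free scheme (8) gives a tolerance that exceeds (9) by a factor of order $N$.

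## IV. Analog $k$-SAT solver

### A. Boolean satisfiability problems

Theorem 3 applies directly to formulas with a unique solution, so (6) is also the optimal worst-case threshold for $k$-SAT. For the order of magnitude, no backbone is needed. Clauses with disjoint variables can serve as the sets in Theorem 1.

Consider the random 3-SAT ensemble of [4], with $4.25N$ clauses and conditioned on satisfiability. If a maximal family of disjoint clauses has fewer than $N/100$ members, then some set of at most $0.03N$ variables meets every clause. Before conditioning, this has probability at most $2^N(0.09)^{4.25N}$. Satisfiability has probability at least $(7/8)^{4.25N}$. The ratio tends to zero, so typically $m\ge N/100$.

For $D=c/(2\ln N)$ we have $q(D)=N^{-1/c+o(1)}$. If $c>3$, the bound (3) vanishes for every polynomial $T$. Whenever a finite-precision solver handles such formulas in polynomial time, the best achievable threshold therefore satisfies
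$$\frac{1-o(1)}{2\ln N}\le D_{\rm th}\le\frac{3+o(1)}{2\ln N}. \tag{11}$$

### B. Independence from the noise model

For the $k$-SAT solver, Ref. [4] uses Gaussian kicks of variance $4D$ at intervals of $1/2$. Apply such kicks to every variable of our network. Each noise part then has variance below $4D/(1-e^{-1})<7D$, and its magnitude decreases between kicks.

A union bound over the at most $2T+1$ kicks replaces the maximal inequality in step (i) of Theorem 2. The other steps are unchanged. Thus (5) holds with $7D$ in place of $D$. In polynomial time the network tolerates kick strengths $(1-o(1))/(14\ln N)$, compared with the fitted $N^{-0.59}$ of the unprotected solver.

## V. Protection of the continuous flow

### A. Dynamical system

The network (4) emulates a discretized solver. One might suspect that algebraic thresholds are unavoidable if the continuous chaotic flow is to be kept. We show that they are not.

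Consider any solver
$$dx_j=F_j(x)\,dt+\sqrt{2D}\,dB_j,\qquad j=1,\dots,n, \tag{12}$$
with Lipschitz $F$ and $|F_j|\le1$, started in $(-1,1)^n$. Let $\mathcal P(D,T)$ be the probability that it displays a solution by time $T$ and before leaving this cube. Polynomially large amplitudes and speeds can be scaled into this form, at the cost of polynomial factors in $D$ and $T$.

We replace each $x_j$ by $L+1$ oscillator phases, locked together like the hands of a clock. They start at $\theta_{j,l}=2^lx_j(0)$ for $l=0,\dots,L$. Choose a smooth $2\pi$-periodic function $w$ with $w(\phi)=\phi$ for $|\phi|\le3$. Define the mismatches and the decoded variables by
$$\phi_{j,l}=\theta_{j,l+1}-2\theta_{j,l},\qquad X_j=w(\theta_{j,0})+\sum_{l=0}^{L-1}2^{-l-1}w(\phi_{j,l}). \tag{13}$$
The phases evolve as
$$
\begin{aligned}
d\theta_{j,l}&=\omega_{j,l}\,dt+\sqrt{2D}\,dB_{j,l},\\
\omega_{j,L}&=F_j(X),\qquad\omega_{j,l}=\tfrac12(\omega_{j,l+1}+\sin\phi_{j,l})\quad(l<L).
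\end{aligned}\tag{14}
$$
These equations depend on the phases only modulo $2\pi$. All speeds satisfy $|\omega_{j,l}|\le1$, and every phase receives the full noise. Let $\mathcal P_L$ be the success probability defined as above, with $X$ in place of $x$.

### B. Noise threshold scaling

**Theorem 5.** Without noise, $X(2^Lt)=x(t)$ until the trajectory leaves the cube. With noise,
$$\left|\mathcal P_L(D,2^LT)-\mathcal P(2^{-L}D,T)\right|\le nL\,(1+2^{L+1}T)\,e^{-1/(10D)}. \tag{15}$$

*Proof.* Follow the phases as continuous real functions of time. The drive $F$ cancels from the mismatches, which start at zero and obey
$$d\phi_{j,l}=-\sin\phi_{j,l}\,dt+\sqrt{2D}\,(dB_{j,l+1}-2\,dB_{j,l}).$$
Each is a diffusion with generator $\mathcal L=5D\,\partial_\phi^2-\sin\phi\,\partial_\phi$. For $V=\exp[(1-\cos\phi)/(10D)]$ one finds
$$\mathcal LV=V\left[\frac{\cos\phi}2-\frac{\sin^2\phi}{20D}\right].$$
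On $|\phi|\le\pi/2$ this is positive only if $\sin^2\phi<10D$. In that case $V\le e$, because $1-\cos\phi\le\sin^2\phi$. Hence $\mathcal LV\le2$ on this interval.

By Dynkin's formula, a given mismatch reaches $\pm\pi/2$ before time $t$ with probability at most $(1+2t)e^{-1/(10D)}$. Taking $t=2^LT$ and summing over the $nL$ mismatches gives the right side of (15).

Now suppose that all $|\phi_{j,l}|\le\pi/2$ and all $|2^{-L}\theta_{j,L}|\le1$. The telescoping identity
$$\theta_{j,0}+\sum_{l=0}^{L-1}2^{-l-1}\phi_{j,l}=2^{-L}\theta_{j,L}$$
shows that $|\theta_{j,0}|\le1+\pi/2<3$. Every $w$ in (13) then acts as the identity, so $X_j=2^{-L}\theta_{j,L}$. In the slow time $s=2^{-L}t$ this yields
$$dX_j=F_j(X)\,ds+\sqrt{2\cdot2^{-L}D}\;d\hat B_j,\qquad\hat B_j(s)=2^{-L/2}B_{j,L}(2^Ls).$$
This is (12) with intensity $2^{-L}D$. By pathwise uniqueness, the two trajectories coincide until they leave the cube or a mismatch reaches $\pm\pi/2$. For $D=0$ the mismatches remain zero. ∎

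Suppose that $n,T\le N^a$ and that a solver tolerates all $D\le N^{-b}$. Take $L=\lceil b\log_2N\rceil$. By (15), the encoded solver retains the success guarantee, up to $o(1)$, for all
$$D\le\frac1{10(2a+b+1)\ln N}. \tag{16}$$
Every such solver with an algebraic threshold thus has a counterpart with the same noise-free trajectories and a logarithmic tolerance. The price is $O(\ln N)$ phases per variable and a polynomial slowdown by $2^L$.

## VI. Discussion

### A. Finite problem sizes

The bounds are explicit and already close at finite $N$. Take $N=10^6$ and an 18-bit implementation of CAC, so that $n\approx3.7\times10^7$. Use the step budget $J=64N^2$ of [4], with $T=54J$ and $r=16$.

At $D=0.06$ one has $Nq\approx22.3$. By (5), the network reproduces every successful noise-free run with probability above 99.9%. At $D=0.07$ one has $Nq\approx78.5$. If the backbone contains 99% of the spins, (3) with $\gamma=1/4$ limits every solver (1) to a success probability below 1%.

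For comparison, the fit of [4] extrapolates to $D_{\rm th}\approx2.4\times10^{-7}$, also with amplitudes and rates of order one. Our network has about 600 times as many variables as CAC. Spending these on plain averaging would raise the extrapolated threshold only to about $1.4\times10^{-4}$.

### B. Signal-to-noise ratio

In (1), the ratio of the signal amplitude to the stationary noise amplitude is $D^{-1/2}$. For polynomial run times, Theorem 3 shows that a ratio of $(1+o(1))\sqrt{2\ln N}$ is both necessary and sufficient.

This remaining growth is due to the success criterion of [4], which requires all $N$ signs to be correct at one instant. If the answer may instead be read from the memory averages, only the first term of (5) remains. Any fixed $D$ is then tolerated with $r=O(\ln N)$, as one expects from fault-tolerant computation [10,11].

### C. Range of validity

Our constructions preserve the success of a given solver. They do not make hard instances easy, and we do not prove that either solver in [4] runs in polynomial time.

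As in the simulations of [4], noise acts on the dynamical variables. Static coupling errors [9] are not covered, and the network (4) inherits the rounding errors of the solver it emulates.

Theorem 4 is a one-sided bound for controlled steps. Its constant is too large to explain the measured prefactor. We also do not derive the exponent $-0.59$ or the soft threshold reported for the unprotected $k$-SAT solver.

## VII. Conclusions

We determined the optimal noise threshold of analog solvers with bounded drive and sign read-out. It is given by (6), and it behaves as $1/(2\ln N)$ in polynomial time. It cannot be exceeded on typical dense Ising problems, and an explicit deterministic system attains it for every finite-precision solver. A logarithmic tolerance can also be reached while keeping the continuous flow intact.

The algebraic thresholds observed in [4] are therefore properties of particular realizations, and the conjecture that they hold for deterministic analog solvers in general is false. It remains open whether a modification of CAC with only its original $2N$ variables can attain (7).
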